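\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\boldsymbol}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\oT}{\mathsf T}
\newcommand{\oM}{\mathsf M}
\newcommand{\oQ}{\mathsf Q}
\newcommand{\oA}{\mathsf A}
\newcommand{\oO}{\mathsf O}
\DeclareMathOperator{\ent}{H}

\title{On the capacity of rewritable memories with hidden states and unrestricted write controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The storage capacity of an array of noisy rewritable cells is studied when the write controller may return to any cell, in any order, as often as an average cost budget allows. Earlier exact results concern controllers that program each cell separately or make two passes over the array. A single-letter formula is proved for all binary cells, and for multilevel cells whose level is raised by repeating one pulse. The cells may have arbitrary hidden parameters. For other cells, upper and lower bounds are obtained. They show that the capacity $\log(\Gamma\kappa)$ of the uniform-noise channel under cell-by-cell programming is exceeded by at least $1-\gamma-o(1)$ nats as the budget $\kappa$ grows, where $\gamma$ is Euler's constant.
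\end{abstract}

\section{Introduction}

Writing on a non-volatile memory cell is a noisy operation, and the usual remedy is to read the cell back and write again. Lastras-Monta\~no, Franceschini, Mittelholzer and Sharma \cite{LFMS08} introduced rewritable channels to describe the resulting trade-off between storage rate and number of writes. In their model each cell is programmed on its own. A controller, however, has access to the whole array. When one cell resists, it can leave that cell as it is, switch to another word representing the same message, and go back to cells it has already written. This paper determines the capacity under such unrestricted control for two classes of cells: all cells with a binary reading, and multilevel cells whose level is raised by repeating a single pulse, as in an idealized flash memory. For both classes we prove that the capacity at average cost $\kappa$ per cell is
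\begin{equation}\label{main}
C(\kappa)=\inf_{\lambda\ge0}\big\{\lambda\kappa+\log Z(\lambda)\big\}.
\end{equation}
In \eqref{main}, $Z(\lambda)$ is the value of a control problem involving one cell only. It is obtained from the least concave solution of a Bellman inequality in which geometric means take the place of expectations (see \eqref{Zdef}).

Most of the literature on rewritable channels assumes that the message assigns a programming strategy to each cell, and that the strategies then run independently. In that setting the capacity of a memoryless write channel is at most $\log(\Gamma\kappa)$, where $\Gamma$ is a constant of the channel, and the bound is attained for uniform write noise \cite{LFMS14}. Discrete cells and limits on the maximum number of writes were treated in \cite{BL10,HYEB22}. Venkataramanan, Tatikonda, Lastras-Monta\~no and Franceschini \cite{VTLF14} gave each cell a hidden parameter, which the controller learns by writing. Their general lower bound first estimates all the parameters and then applies Gel'fand--Pinsker coding \cite{GP80} across the array. It thus treats the cells jointly, but it comes with no converse for controllers that do so.

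Exact results for joint programming require the uncertainty to be resolved in one or two stages. If defects or previous contents are known before writing starts, the capacity is classical \cite{KT74,HEG83,AZ89}. Weissman \cite{W10} found the capacity when there are two passes, the second chosen with knowledge of the whole outcome of the first. Later variants of his model \cite{KOS12,ZW25,KP25} also have two stages. To our knowledge, the capacity with noisy writes and an unrestricted number of passes has remained open, even for binary cells. The difficulty is that every pass creates new state information for the following ones. The standard converse places final readings inside its auxiliary variable, and these depend on the noise of passes that have not yet taken place.

Our converse uses no auxiliary variable. We build a potential for the whole array by minimizing over products of tangent planes of the one-cell value function, and we show that it controls the effect of a write on any cell. Viewing the encoder as the controller of a Markov state up to a stopping time, and then applying optional stopping, is familiar from variable-length feedback coding \cite{CYT07}, following \cite{B76}. Our codes are nested Gel'fand--Pinsker codes generated by a martingale on the probability simplex, with encoding by rejection sampling as in \cite{HJMR10}. The link between concave envelopes and martingales is the splitting principle of \cite{AM95}. What has to be added here is that the reader does not know the states of the cells, so one martingale must serve all states at once. For binary cells a random walk does this, because in one dimension every concave envelope is the value of an optimal stopping problem for that walk \cite{DY69}.

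Section~\ref{sec:model} defines the model and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:upper} proves an upper bound valid for every cell. Section~\ref{sec:mart} studies one-cell control problems driven by a fixed martingale, and Section~\ref{sec:scheme} turns their solutions into codes. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:concl} states what remains open. The lemmas are proved in the appendices.

\section{Problem formulation and main result}\label{sec:model}

\subsection{Cells}

Logarithms are natural, and $\ent$ is the binary entropy function.

\begin{definition}\label{def:cell}
A \emph{cell} consists of:
\begin{itemize}
\item a finite set $\mc X$ of stimuli and a finite set $\mc Y$ of readings, with $q:=|\mc Y|\ge2$;
\item a countable state set $\mc S$, containing a \emph{blank} initial state $s_0$;
\item a reading map $\rho:\mc S\setminus\{s_0\}\to\mc Y$;
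\item for all $s$ and $x$, a finitely supported law $P(\,\cdot\,|s,x)$ on $\mc S\setminus\{s_0\}$ and a cost $c(s,x)\in[0,c_{\max}]$, where $c_{\max}<\infty$.
\end{itemize}
The cell is \emph{binary} if $q=2$. It is \emph{incremental} if $\mc Y=\{0,\dots,q-1\}$, $|\mc X|=1$, and $\rho(s')\ge\rho(s)$ whenever $s\ne s_0$ and $P(s'|s,x)>0$.
\end{definition}

The state is what the controller knows about the cell. Suppose that the response to a write depends on a hidden parameter, drawn independently for each cell from an arbitrary prior. Take as state the list of past stimuli and readings of the cell, and compute $P$ by Bayes' rule. Under every controller the posterior law of the parameters remains a product, so this description is exact.

A random previous content is modelled by a first step of cost zero. A limit on the number of writes per cell is modelled by putting a counter in the state and making further stimuli ineffective. An incremental cell may skip levels, and its speed may be hidden.

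\subsection{Write controllers and capacity}

A \emph{code} for $n$ cells and $M$ equiprobable messages consists of a controller and a decoder. All cells start blank. At each step the controller either halts or chooses a cell $i$ and a stimulus $x$. Its choice may depend on the message, on the past states of all cells, and on private randomness. If cell $i$ is in state $s$, the cost $c(s,x)$ is paid, and the new state of that cell has conditional law $P(\,\cdot\,|s,x)$. The other cells are unchanged.

The controller must halt almost surely, with no cell blank. We write $J$ for its total cost. The decoder sees only the word $\mb Y\in\mc Y^n$ of final readings, and $p_e$ denotes its average error probability.

A pair $(\kappa,R)\in\mathbb R^2$ is \emph{achievable} if there are codes, one for each $n$, such that
\[
p_e\to0,\qquad \limsup_n\tfrac1n\E[J]\le\kappa,\qquad \liminf_n\tfrac1n\log M\ge R .
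\]
The \emph{capacity} $C(\kappa)$ is the supremum of the rates $R$ achievable with cost $\kappa$. The set of achievable pairs is closed by a diagonal argument, and convex because codes can be used side by side. Put $\kappa_0:=\min_xc(s_0,x)$. No cost below $\kappa_0$ is achievable, and on $[\kappa_0,\infty)$ the function $C$ is concave and nondecreasing, with values in $[0,\log q]$.

\subsection{The one-cell envelope and main result}

Fix $\lambda\ge0$. Let $\mc V:=(0,\infty)^{\mc Y}$, let $\one$ be the all-ones vector, and put $|v|:=\sum_yv(y)$. For a nonnegative function $f(v,s)$ and a stimulus $x$, define
\begin{equation}\label{Tdef}
\oT_xf(v,s):=e^{-\lambda c(s,x)}\prod_{s'}f(v,s')^{P(s'|s,x)},
\end{equation}
where the product runs over the support of $P(\,\cdot\,|s,x)$.

\begin{definition}\label{def:adm}
A function $f:\mc V\times\mc S\to[0,\infty)$ is \emph{admissible} if:
\begin{enumerate}
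\item[(a)] each $f(\,\cdot\,,s)$ is concave and positively homogeneous of degree one;
\item[(b)] $f(v,s)\ge v(\rho(s))$ for all $v$ and all $s\ne s_0$;
\item[(c)] $f\ge\oT_xf$ for all $x\in\mc X$.
\end{enumerate}
\end{definition}

The function $|v|$ is admissible, and (a)--(c) are preserved under pointwise infima. Hence there is a least admissible function $f_\lambda$. We set
\begin{equation}\label{Zdef}
Z(\lambda):=f_\lambda(\one,s_0)\in[e^{-\lambda\kappa_0},q].
\end{equation}
One may think of $v(y)$ as the weight of the candidate words that have symbol $y$ in the given cell. Condition (b) corresponds to leaving the cell as it is, (c) to writing on it, and (a) to narrowing down the set of candidates.

\begin{theorem}\label{thm:main}
Let $\kappa>\kappa_0$.
\begin{enumerate}
\item For every cell, $\displaystyle C(\kappa)\le\inf_{\lambda\ge0}\{\lambda\kappa+\log Z(\lambda)\}$.
\item Equality holds for every binary cell and for every incremental cell.
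\end{enumerate}
\end{theorem}

\section{An upper bound on the achievable rate}\label{sec:upper}

In this section the cell is arbitrary and $\lambda\ge0$ is fixed. Lemmas~\ref{lem:tangent} and~\ref{lem:potential} construct a potential for the array. Theorem~\ref{thm:converse} then gives a bound that holds for every $n$.

\subsection{A potential for the array}

For a state $s$, consider the set of positive linear majorants
\[
\mc L(s):=\{\ell\in\mc V:\ \langle\ell,v\rangle\ge f_\lambda(v,s)\ \text{ for all }v\in\mc V\}.
\]

\begin{lemma}\label{lem:tangent}
For all $s$ and $v$ we have $\one\in\mc L(s)$ and $f_\lambda(v,s)=\inf_{\ell\in\mc L(s)}\langle\ell,v\rangle$. If $s\ne s_0$ and $\ell\in\mc L(s)$, then $\ell(\rho(s))\ge1$.
\end{lemma}
\begin{proof}See Appendix~\ref{appA}.\end{proof}

Given $g:\mc Y^n\to(0,\infty)$ and $\mb s=(s_1,\dots,s_n)\in\mc S^n$, define
\begin{equation}\label{Phidef}
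\Phi(\mb s):=\inf_{\ell_1\in\mc L(s_1),\dots,\ell_n\in\mc L(s_n)}\ \sum_{\mb y\in\mc Y^n}g(\mb y)\prod_{i=1}^n\ell_i(y_i).
\end{equation}
Let $\mb s^{i\to s'}$ denote $\mb s$ with its $i$-th entry replaced by $s'$. The next lemma says that $\Phi$ inherits property (c) in every coordinate at once. This is why the order of the writes will play no role.

\begin{lemma}\label{lem:potential}
For all $\mb s$, $i$ and $x$,
\begin{equation}\label{drift}
\Phi(\mb s)\ge e^{-\lambda c(s_i,x)}\prod_{s'}\Phi(\mb s^{i\to s'})^{P(s'|s_i,x)} .
\end{equation}
If no entry of $\mb s$ is blank, then $\Phi(\mb s)\ge g(\rho(s_1),\dots,\rho(s_n))$. Moreover, $\log\Phi$ is bounded on $\mc S^n$.
\end{lemma}
\begin{proof}See Appendix~\ref{appA}.\end{proof}

\subsection{Proof of Part 1 of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:converse}
Every code with $\E[J]<\infty$ satisfies
\[
(1-p_e)\log M\le\lambda\,\E[J]+n\log Z(\lambda)+\log2 .
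\]
\end{theorem}

\begin{proof}
Fix a message $m$. Let $\E_m$ be the expectation given $m$, and let $\nu_m$ be the corresponding law of $\mb Y$. Let $\mb S_t$ and $J_t$ be the state of the array and the cost paid after $t$ steps, both frozen once the controller halts.

For any positive $g$, inequality \eqref{drift} shows that $\log\Phi(\mb S_t)-\lambda J_t$ is a supermartingale. Hence
\[
\E_m[\log\Phi(\mb S_t)]\le\log\Phi(s_0,\dots,s_0)+\lambda\,\E_m[J].
\]
The controller halts almost surely with no cell blank, and $\log\Phi$ is bounded. We may therefore let $t\to\infty$ and use Lemma~\ref{lem:potential}. For every $\ell\in\mc L(s_0)$ this gives
\begin{equation}\label{functional}
\E_m[\log g(\mb Y)]\le\log\sum_{\mb y}g(\mb y)\prod_i\ell(y_i)+\lambda\,\E_m[J].
\end{equation}

Apply \eqref{functional} with $g(\mb y)=(\nu_m(\mb y)+\eps)/\prod_i\ell(y_i)$, and let $\eps\downarrow0$. In terms of the probability vector $\mu:=\ell/|\ell|$, the result is
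\[
D(\nu_m\,\|\,\mu^{\otimes n})\le n\log|\ell|+\lambda\,\E_m[J].
\]
The mutual information between the message and $\mb Y$ is at most the average over $m$ of the left side. By Lemma~\ref{lem:tangent}, the infimum of $|\ell|=\langle\ell,\one\rangle$ over $\mc L(s_0)$ is $Z(\lambda)$. The mutual information is thus at most $n\log Z(\lambda)+\lambda\E[J]$, and Fano's inequality completes the proof.
\end{proof}

Part 1 of Theorem~\ref{thm:main} follows on dividing by $n$, letting $n\to\infty$, and minimizing over $\lambda$.

\section{One-cell control problems driven by a martingale}\label{sec:mart}

Concavity in Definition~\ref{def:adm} allows the vector $v$ to be split in a different way for each state. A codebook is fixed before any state is observed, so it can offer only one way of splitting. We now define the value obtained under this restriction, and show that it loses nothing for binary and incremental cells.

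\subsection{The value of a fixed martingale}

Let $\bar u:=\one/q$. A \emph{martingale kernel} is a stochastic matrix $Q$ on a finite set $G$ of probability vectors on $\mc Y$, with $\bar u\in G$ and
\[
\sum_{u'\in G}Q(u'|u)\,u'=u\qquad\text{for all }u\in G .
\]
On functions $\phi:G\times\mc S\to[0,1]$, consider the operators
\[
\oQ\phi(u,s):=\sum_{u'}Q(u'|u)\,\phi(u',s),\qquad
\oM\phi:=\max\Big\{\phi,\ \max_{x\in\mc X}\oT_x\phi\Big\}.
\]
Put $\phi_0(u,s):=u(\rho(s))$ for $s\ne s_0$ and $\phi_0(u,s_0):=0$. For $k\ge1$ put
\begin{equation}\label{phik}
\phi_k:=(\oM^k\oQ)^k\phi_0 .
\end{equation}

\begin{lemma}\label{lem:least}
The functions $\phi_k$ increase pointwise to a limit $\phi_Q$. It is the least function $\phi:G\times\mc S\to[0,1]$ such that
\begin{equation}\label{three}
\phi\ge\phi_0,\qquad\phi\ge\oQ\phi,\qquad\phi\ge\oT_x\phi\quad\text{for all }x .
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{appB}.\end{proof}

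The counterpart of $Z(\lambda)$ is the following supremum over all martingale kernels:
\begin{equation}\label{Zlow}
\underline Z(\lambda):=\sup_Q\ q\,\phi_Q(\bar u,s_0).
\end{equation}

\subsection{Martingales that serve all states}

For a binary cell the simplex is an interval. If $Q$ is the simple random walk on a grid, the single inequality $\phi\ge\oQ\phi$ forces $\phi(\,\cdot\,,s)$ to be concave on that grid for every $s$. Refining the grid gives the following.

\begin{lemma}\label{lem:binary}
For a binary cell, $\underline Z(\lambda)\ge Z(\lambda)$ for all $\lambda\ge0$.
\end{lemma}
\begin{proof}See Appendix~\ref{appB}.\end{proof}

For an incremental cell, the only useful way of splitting $v$ is to remove part of the weight of the current level. To express this, let $e_y$ be the unit vectors and write $\oT$ for the operator \eqref{Tdef} of the unique stimulus. For $v\in[0,\infty)^{\mc Y}$ and $s\ne s_0$, define
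\begin{equation}\label{peel}
F_0(v,s):=v(\rho(s)),\qquad
F_{L+1}(v,s):=\sup_{0\le t\le v(\rho(s))}\big\{t+\oT F_L(v-te_{\rho(s)},s)\big\}.
\end{equation}
All trajectories meet the levels in increasing order. A martingale that gradually removes level $0$, then level $1$, and so on, therefore suits all of them.

\begin{lemma}\label{lem:incremental}
For an incremental cell, $\displaystyle\underline Z(\lambda)\ge\lim_{L\to\infty}\oT F_L(\one,s_0)\ge Z(\lambda)$ for all $\lambda\ge0$.
\end{lemma}
\begin{proof}See Appendix~\ref{appB}.\end{proof}

\section{A capacity-achieving scheme}\label{sec:scheme}

The construction in this section applies to every cell. Each message owns a tree whose leaves are the words that represent it. The controller alternates between writing on the array and descending the tree, and it chooses each branch to suit the outcomes seen so far.

Fix $\lambda\ge0$, a martingale kernel $Q$, and an integer $k$ with $\phi_k(\bar u,s_0)>0$. Write \eqref{phik} as $\phi_k=\oO_1\cdots\oO_K\phi_0$, where each $\oO_t$ is $\oM$ or $\oQ$. Set $h_t:=\oO_{t+1}\cdots\oO_K\phi_0$, so that $h_0=\phi_k$ and $h_K=\phi_0$. We call $t$ a \emph{write step} if $\oO_t=\oM$, and a \emph{selection step} if $\oO_t=\oQ$ or $t=K+1$.

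\medskip
\noindent\textbf{The reference process for one cell.}
Start from $(U_0,S_0)=(\bar u,s_0)$.
\begin{itemize}
\item At a write step, $U_t=U_{t-1}$. The cell is left alone or receives a stimulus, according to a fixed choice of a term attaining the maximum in $\oM h_t(U_{t-1},S_{t-1})$. The resulting state is $S_t$.
\item At a selection step $t\le K$, $S_t=S_{t-1}$. Given $(U_{t-1},S_{t-1})=(u,s)$, the vector $U_t$ is drawn from
\[
\tilde Q_t(u'|u,s):=Q(u'|u)\,\frac{h_t(u',s)}{h_{t-1}(u,s)} .
\]
For such $t$ we put $Q_t:=Q$.
\item At the last step, $U_{K+1}:=\rho(S_K)\in\mc Y$. We let $\tilde Q_{K+1}(\,\cdot\,|u,s)$ be the point mass at $\rho(s)$, and put $Q_{K+1}(y|u):=u(y)$.
\end{itemize}
By induction, $h_t(U_t,S_t)>0$ almost surely for $t\le K$. Hence the process is well defined, $S_K\ne s_0$, and each $\tilde Q_t$ is absolutely continuous with respect to $Q_t$ along the process. There are finitely many trajectories.

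Let $\bar\kappa$ be the expected total cost of this process. For each selection step let
\[
R_t:=\E\left[\log\frac{\tilde Q_t(U_t|U_{t-1},S_{t-1})}{Q_t(U_t|U_{t-1})}\right]\ge0 .
\]
At a write step, $\E[\log h_t(U_t,S_t)]$ increases by $\lambda$ times the expected cost of the step. At a selection step $t\le K$ it increases by $R_t$. Its final value is $\E[\log U_K(\rho(S_K))]=-R_{K+1}$. Adding up,
\begin{equation}\label{telescope}
\bar R:=\log q-\sum_tR_t=\lambda\bar\kappa+\log\big(q\,\phi_k(\bar u,s_0)\big).
\end{equation}

\medskip
\noindent\textbf{The codebook.}
Fix $\eta>0$ and take $M:=\lceil e^{n(\bar R-(2K+3)\eta)}\rceil$ messages. For each message, generate an independent labelled tree with one generation per selection step. The root has label $(\bar u,\dots,\bar u)$. At the generation of step $t$, a node with label $\mb u$ has $N_t:=\lceil e^{n(R_t+2\eta)}\rceil$ children. Their labels are drawn independently from $Q_t^n(\mb w|\mb u):=\prod_iQ_t(w_i|u_i)$.

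The leaves are labelled by words in $\mc Y^n$. Along a fixed branch the coordinates are independent martingales started at $\bar u$. Hence the label of each leaf is uniformly distributed on $\mc Y^n$.

\medskip
\noindent\textbf{Writing and reading.}
The controller starts at the root of the tree of its message and goes through the steps $1,\dots,K+1$. Let $\mb u$ be the label of its current node and $\mb s$ the state of the array.

At a write step, it treats each cell $i$ as the reference process would at $(u_i,s_i)$. At a selection step, it examines the children of the current node in order. Using fresh randomness, it accepts a child labelled $\mb w$ with probability $\min\{1,b_t\Lambda_t(\mb w)\}$, where
\[
b_t:=e^{-n(R_t+\eta)},\qquad
\Lambda_t(\mb w):=\frac{\tilde Q_t^n(\mb w|\mb u,\mb s)}{Q_t^n(\mb w|\mb u)},\qquad
\tilde Q^n_t(\mb w|\mb u,\mb s):=\prod_i\tilde Q_t(w_i|u_i,s_i).
\]
It moves to the first accepted child. If no child is accepted it \emph{fails}: it applies one stimulus to each blank cell and halts. If it does not fail, then by the definition of $\tilde Q_{K+1}$ the stored word is the label of the leaf it has reached.

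The decoder outputs the smallest message whose tree has the stored word on a leaf, or an arbitrary message if there is none.

\begin{proposition}\label{prop:ach}
The pair $(\bar\kappa,\bar R)$ is achievable. Consequently, for every cell and every $\kappa>\kappa_0$,
\begin{equation}\label{lower}
C(\kappa)\ge\inf_{\lambda\ge0}\big\{\lambda\kappa+\log\underline Z(\lambda)\big\}.
\end{equation}
\end{proposition}

\begin{proof}
We first average over the trees. Consider a selection step $t$, and condition on everything the controller has seen before it. The children of the current node have not been examined, so their labels are independent with law $Q_t^n(\,\cdot\,|\mb u)$. Each child is accepted with the same probability $a$, and $a\le b_t\le1$.

Let $\mb w$ satisfy $\Lambda_t(\mb w)\le1/b_t$. The controller moves to a child labelled $\mb w$ with probability
\begin{align}
b_t\,\tilde Q^n_t(\mb w|\mb u,\mb s)\sum_{j=0}^{N_t-1}(1-a)^j
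&\ge\tilde Q^n_t(\mb w|\mb u,\mb s)\big(1-(1-b_t)^{N_t}\big)\notag\\
&\ge\tilde Q^n_t(\mb w|\mb u,\mb s)\big(1-\exp(-e^{n\eta})\big).\label{dominate}
\end{align}

Now take $n$ independent copies of the reference process. Call their joint trajectory \emph{typical} if its total cost is at most $n(\bar\kappa+\eta)$ and $\Lambda_t\le1/b_t$ at every selection step. By the law of large numbers, the typical trajectories have probability tending to one.

At write steps the scheme has the same transition probabilities as these copies. By \eqref{dominate}, it follows each typical trajectory with at least $(1-\exp(-e^{n\eta}))^{K+1}$ times its probability under the copies. Hence, with probability tending to one, the controller does not fail and $J\le n(\bar\kappa+\eta)$.

The stored word is independent of the trees of the other messages. The probability that it labels one of their leaves is therefore at most
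\[
(M-1)\,q^{-n}\prod_tN_t\le2^{K+1}e^{-n\eta}.
\]
It follows that, for each $n$, we can fix the trees so that the probability of a decoding error or of $J>n(\bar\kappa+\eta)$ tends to zero. Since $J\le n(K+1)c_{\max}$ always, we also get $\limsup_n\E[J]/n\le\bar\kappa+\eta$. Letting $\eta\downarrow0$ proves the first claim.

For the second claim, let $\lambda\ge0$ be a supergradient of the concave nondecreasing function $C$ at $\kappa$. Apply the first claim with this $\lambda$. By \eqref{telescope},
\[
C(\kappa)\ge C(\bar\kappa)+\lambda(\kappa-\bar\kappa)\ge\lambda\kappa+\log\big(q\,\phi_k(\bar u,s_0)\big).
\]
Let $k\to\infty$ and take the supremum over $Q$.
\end{proof}

Part 2 of Theorem~\ref{thm:main} follows from Part 1, inequality \eqref{lower}, and Lemmas~\ref{lem:binary} and~\ref{lem:incremental}.

Comparing \eqref{telescope} with Theorem~\ref{thm:converse} also shows that $\underline Z\le Z$ for every cell. The inequalities in Lemmas~\ref{lem:binary} and~\ref{lem:incremental} are thus equalities. In particular, recursion \eqref{peel} computes $Z(\lambda)$ for incremental cells.

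\section{Examples}\label{sec:ex}

We use repeatedly that a concave homogeneous function is superadditive. For a binary reading $y$ we write $\bar y:=1-y$.

\subsection{Binary symmetric write noise}

Let each write cost one, and let it store the chosen bit with probability $1-\delta$, where $0<\delta<1/2$. The non-blank states are $0$ and $1$. For them, condition (c) reduces to $f(v,y)\ge\omega f(v,\bar y)$, with $\omega:=e^{-\lambda/(1-\delta)}$. Superadditivity then gives
\[
f_\lambda(v,y)=v(y)+\omega\,v(\bar y).
\]

By symmetry, $Z(\lambda)$ is the supremum of $e^{-\lambda}f_\lambda(v,0)^{1-\delta}f_\lambda(v,1)^\delta$ over $|v|=2$. This equals $2(1+\omega)e^{-\lambda-\ent(\delta)}$ if $\omega/(1+\omega)\le\delta$, and $2\omega$ otherwise. For $1<\kappa\le1/(1-\delta)$, the infimum in \eqref{main} is attained where $\omega/(1+\omega)=(1-\delta)(\kappa-1)$. We obtain
\[
C(\kappa)=\log2-\ent(\delta)+\ent\big((1-\delta)(\kappa-1)\big).
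\]
The capacity leaves its single-write value with infinite slope.

\subsection{Defects that are found only by writing}

Let each cell hold a uniformly random bit, which is read for free. With probability $\eps\in(0,1)$, independently of that bit, the cell is stuck. The controller is not told which cells are stuck. An attempt to flip a cell costs one, and succeeds if and only if the cell is not stuck.

Put $w:=e^{-\lambda}$ and let $y$ be the current reading. Then $f_\lambda$ equals $v(y)$ for a cell known to be stuck, and $v(y)+wv(\bar y)$ for a cell known to work. For an untested cell it is the least concave homogeneous majorant of
\[
\max\big\{v(y),\ w\,v(y)^\eps\,(v(\bar y)+wv(y))^{1-\eps}\big\}.
\]
This majorant is obtained by keeping an amount $t$ of $v(y)$ in the second term and giving the rest to the first. Theorem~\ref{thm:main} yields, for $\kappa>0$,
\begin{equation}\label{defects}
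C(\kappa)=\inf_{0<w\le1}\Big\{\kappa\log\frac1w+\log\max_{0\le t\le1}\big[1-t+w\,t^\eps(1+wt)^{1-\eps}\big]\Big\}.
\end{equation}

With known defects and free writes the capacity is $(1-\eps)\log2$ \cite{KT74,HEG83}. Formula \eqref{defects} reaches this value if and only if $\kappa\ge(3-\eps)/2$. Indeed, the bracket is concave in $t$, and its derivative at $t=w=1$ is $(1+\eps)2^{-\eps}-1>0$. So for $w$ near $1$ the maximum is at $t=1$, and the expression in braces is
\[
(\kappa-1)\log(1/w)+(1-\eps)\log(1+w).
\]
For all other $w$ this is a lower bound on that expression. It is minimized at $w=1$ if $\kappa-1\ge(1-\eps)/2$, because $1+w\ge2\sqrt w$. Otherwise its derivative at $w=1$ is positive.

\subsection{Uniform write noise}

This example belongs to neither class in Part 2 of Theorem~\ref{thm:main}, and we obtain only bounds. Consider first any finite memoryless write channel $W(y|x)$ with unit costs. Put $m(y):=\max_xW(y|x)$ and $\Gamma:=|m|$. For $\lambda>0$, the inequality of arithmetic and geometric means shows that
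\[
f(v,s_0)=\frac{\langle m,v\rangle}{e^\lambda-1},\qquad f(v,y)=v(y)+\frac{\langle m,v\rangle}{e^\lambda-1}
\]
is admissible. Taking $\lambda=1/\kappa$ in Part 1 gives
\begin{equation}\label{plusone}
C(\kappa)\le\log(\Gamma\kappa)+1 .
\end{equation}

Next, let $C_q$ be the capacity of the cell whose only stimulus costs one and produces a fresh uniform symbol of $\mc Y$. Fix $\eta\in(0,1)$. For nonempty $B\subseteq\mc Y$, let $u_B$ be the mixture of the uniform law on $B$, with weight $1-\eta$, and of $\bar u$, with weight $\eta$. Let $Q$ delete a uniformly chosen element of $B$, singletons being absorbing. This is a martingale kernel.

By symmetry, for $|B|=j$ the function $\phi_Q(u_B,y)$ takes one value $\alpha_j$ for $y\in B$, and one value $\beta_j>0$ for $y\notin B$. For $j<q$, the inequalities \eqref{three} give
\[
\alpha_1\ge1-\eta,\qquad
\beta_j\ge e^{-\lambda}\alpha_j^{j/q}\beta_j^{1-j/q},\qquad
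(j+1)\alpha_{j+1}\ge j\alpha_j+\beta_j ,
\]
together with $\phi_Q(\bar u,s_0)\ge e^{-\lambda}\alpha_q$. The second inequality says that $\beta_j\ge e^{-\lambda q/j}\alpha_j$. Iterating the third and letting $\eta\downarrow0$,
\[
\log\underline Z(\lambda)\ge-\lambda+\sum_{j=1}^{q-1}\log\Big(1+\frac{e^{-\lambda q/j}}{j}\Big).
\]

As $q\to\infty$, the sum converges for each $\lambda>0$ to
\[
\int_0^1e^{-\lambda/b}\,\frac{db}b=-\gamma-\log\lambda+\int_0^\lambda\frac{1-e^{-z}}z\,dz\ \ge\ -\gamma-\log\lambda ,
\]
where $\gamma=0.577\ldots$ is Euler's constant. The sums are nonnegative and nonincreasing in $\lambda$, and their limit is continuous and tends to infinity as $\lambda\downarrow0$. Hence the convergence is locally uniform, and for $\kappa>1$ we may pass to the limit in \eqref{lower}:
\begin{equation}\label{euler}
\liminf_{q\to\infty}C_q(\kappa)\ge\inf_{\lambda>0}\{\lambda(\kappa-1)-\gamma-\log\lambda\}=\log(\kappa-1)+1-\gamma .
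\end{equation}

Finally, take the channel $Y=X+N$ with $X\in[0,1]$ and $N$ uniform on $[-a/2,a/2]$. Assume that $\Gamma=(1+a)/a$ is an integer. Its capacity under cell-by-cell programming is exactly $\log(\Gamma\kappa)$ (see \cite{LFMS14} and \cite[Fact 1]{VTLF14}).

The stimuli $0,a,\dots,1$ select $\Gamma$ intervals with disjoint interiors, and choosing one of them for each cell stores $\log\Gamma$ nats. Dividing the chosen interval into $q$ equal parts gives the cell just studied. By \eqref{euler}, an unrestricted controller achieves every rate below
\[
\log\big(\Gamma(\kappa-1)\big)+1-\gamma .
\]
This exceeds $\log(\Gamma\kappa)$ for all $\kappa\ge3$. The excess tends to $1-\gamma$ nats, about $0.61$ bits per cell. By \eqref{plusone}, the excess cannot be more than one nat for these finite-resolution cells.

\section{Conclusions}\label{sec:concl}

We have determined the capacity of binary and of incremental rewritable cells, with arbitrary hidden parameters, when the order and the number of the writes are restricted only through their average cost. The converse holds for all finite alphabets. The direct part meets it whenever one family of martingales serves all states of the cell.

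The capacity of general cells with three or more levels remains open. For uniform write noise and a large budget, our bounds differ by $\gamma+o(1)$ nats, and we do not know whether either is tight. We have also assumed that the decoder sees the same readings as the controller, and the last selection step of the scheme depends on this. Noisy reading, a fixed number of passes greater than two, and codes of low complexity are natural next questions.

\appendix

\section{Proofs for Section~\ref{sec:upper}}\label{appA}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
The function $|v|$ is admissible, so $f_\lambda(v,s)\le|v|$ and $\one\in\mc L(s)$.

Fix $v\in\mc V$. The concave function $f_\lambda(\,\cdot\,,s)$ has a supergradient $\ell$ at $v$. Applying the supergradient inequality at $2v$ and at $v/2$ gives $\langle\ell,v\rangle=f_\lambda(v,s)$. Hence $\langle\ell,v'\rangle\ge f_\lambda(v',s)\ge0$ for all $v'\in\mc V$, and so $\ell$ has nonnegative entries. Then $\ell+\eps\one\in\mc L(s)$ for every $\eps>0$, which proves the formula for $f_\lambda$.

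Finally, let $s\ne s_0$ and $\ell\in\mc L(s)$. By (b), $\langle\ell,v\rangle\ge v(\rho(s))$ on $\mc V$. Letting $v$ tend to the unit vector at $\rho(s)$ gives $\ell(\rho(s))\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Fix $\ell_j\in\mc L(s_j)$ for $j=1,\dots,n$, and define $v\in\mc V$ by
\[
v(a):=\sum_{\mb y:\,y_i=a}g(\mb y)\prod_{j\ne i}\ell_j(y_j).
\]
The sum in \eqref{Phidef} equals $\langle\ell_i,v\rangle$. By the definition of $\mc L(s_i)$ and by (c),
\[
\langle\ell_i,v\rangle\ge f_\lambda(v,s_i)\ge e^{-\lambda c(s_i,x)}\prod_{s'}f_\lambda(v,s')^{P(s'|s_i,x)} .
\]
For every $\ell'\in\mc L(s')$, the number $\langle\ell',v\rangle$ is one of the sums in the definition of $\Phi(\mb s^{i\to s'})$. Lemma~\ref{lem:tangent} therefore gives $f_\lambda(v,s')\ge\Phi(\mb s^{i\to s'})$. Substituting this and taking the infimum over $\ell_1,\dots,\ell_n$ proves \eqref{drift}.

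If no entry is blank, keep only the term $\mb y=(\rho(s_1),\dots,\rho(s_n))$ in \eqref{Phidef}, and use $\ell_i(\rho(s_i))\ge1$. This proves the second claim.

Taking all $\ell_i=\one$ gives $\Phi\le\sum_{\mb y}g(\mb y)$. Applying \eqref{drift} once to each blank entry, and then the second claim, gives $\Phi\ge e^{-\lambda nc_{\max}}\min_{\mb y}g(\mb y)>0$.
\end{proof}

\section{Proofs for Section~\ref{sec:mart}}\label{appB}

\begin{proof}[Proof of Lemma~\ref{lem:least}]
The operators $\oM$ and $\oQ$ are monotone and preserve the range $[0,1]$. They commute with pointwise limits, because they involve only finite sums, products and maxima. Moreover $\oM\phi\ge\phi$ for every $\phi$, and $\oQ\phi_0=\phi_0$ by the martingale property.

Put $\oA_k:=\oM^k\oQ$. Then $\oA_{k+1}\phi=\oM\oA_k\phi\ge\oA_k\phi\ge\oQ\phi$ for every $\phi$. In particular $\oA_k\phi_0\ge\phi_0$. For $k\ge1$ it follows that
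\[
\phi_{k+1}\ge\oQ\oA_k^k\phi_0=\oQ\phi_k,\qquad
\phi_{k+1}\ge\oA_{k+1}^k\phi_0\ge\oM\oA_k^k\phi_0=\oM\phi_k\ge\phi_k .
\]
Also $\phi_1\ge\phi_0$. So the sequence increases, and its limit satisfies \eqref{three}.

If $\phi$ satisfies \eqref{three}, then $\oA_k\phi\le\phi$. Hence $\phi_k\le\oA_k^k\phi\le\phi$ for every $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Identify a probability vector $(1-p,p)$ with $p$. For $N\ge1$ let $G_N:=\{j2^{-N}:0<j<2^N\}$. Let $Q^{(N)}$ be the simple symmetric random walk on $G_N$, absorbed at the extreme points of $G_N$. This is a martingale kernel. Write $\phi^N:=\phi_{Q^{(N)}}$.

The inequality $\phi\ge\oQ\phi$ for $Q^{(N)}$ says exactly that each $\phi(\,\cdot\,,s)$ is concave on $G_N$. The other two conditions in \eqref{three} involve one value of $p$ at a time. Hence the restriction of $\phi^{N+1}$ to $G_N\times\mc S$ satisfies \eqref{three} for $Q^{(N)}$. By minimality, $\phi^{N+1}\ge\phi^N$ there.

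Thus $\phi^\infty:=\lim_N\phi^N$ exists at every dyadic $p\in(0,1)$. For each $s$ it is concave on the dyadics and takes values in $[0,1]$. It is therefore Lipschitz on compact subintervals of $(0,1)$, and extends to a continuous concave function on $(0,1)$. The inequalities $\phi^\infty\ge\phi_0$ and $\phi^\infty\ge\oT_x\phi^\infty$ hold at dyadic points, and so everywhere by continuity.

It follows that $f(v,s):=|v|\,\phi^\infty(v/|v|,s)$ is admissible. Consequently
\[
Z(\lambda)\le f(\one,s_0)=\lim_N2\,\phi^N(\bar u,s_0)\le\underline Z(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:incremental}]
We begin with the second inequality. A weighted geometric mean of nonnegative concave functions is concave, and so is a partial supremum of a jointly concave function. By induction, each $F_L(\,\cdot\,,s)$ is concave and homogeneous, lies between $0$ and $|v|$, and does not depend on the coordinates $v(y)$ with $y<\rho(s)$. The last property uses that readings never decrease.

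Choosing $t=v(\rho(s))$ in \eqref{peel} gives $F_1\ge F_0$. Hence $F_L$ increases to a limit $F$. Choosing $t=0$ gives $F\ge\oT F$ at non-blank states. Set $F(v,s_0):=\oT F(v,s_0)$. Then $F$ is admissible on $\mc V\times\mc S$, and
\[
Z(\lambda)\le F(\one,s_0)=\lim_L\oT F_L(\one,s_0).
\]

For the first inequality, put
\[
v_{y,r}:=re_y+\sum_{z>y}e_z,\qquad y\in\mc Y,\quad 0\le r\le1 .
\]
Thus $v_{0,1}=\one$, and $v_{y,0}=v_{y+1,1}$ for $y<q-1$.

Fix $N$. Let $G$ consist of the unit vectors, which are absorbing, and of the normalizations of the vectors $v_{y,r}$ with $y<q-1$ and $r\in(0,1]$ a multiple of $2^{-N}$. These points are distinct. For such a vector write
\[
v_{y,r}=v_{y,r-2^{-N}}+2^{-N}e_y .
\]
Let the kernel move to the normalization of either summand, with probability proportional to the mass of that summand. This is a martingale kernel.

Let $\phi^N$ be the function given by Lemma~\ref{lem:least} for this kernel, extended homogeneously to nonnegative multiples of points of $G$. Iterating the inequality $\phi^N\ge\oQ\phi^N$ gives
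\begin{equation}\label{split}
\phi^N(v_{y,r},s)\ge t\,\phi^N(e_y,s)+\phi^N(v_{y,r-t},s)
\end{equation}
whenever $0\le t\le r\le1$ are multiples of $2^{-N}$. For $y=q-1$ this holds by homogeneity. For dyadic $r$, let $\phi^*(v_{y,r},s):=\liminf_N\phi^N(v_{y,r},s)$. We claim that, for every $L$,
\begin{equation}\label{claim}
\phi^*(v_{y,r},s)\ge F_L(v_{y,r},s)\qquad\text{if $s\ne s_0$, $y\le\rho(s)$ and $r$ is dyadic.}
\end{equation}

For $L=0$ this is the first inequality in \eqref{three}. Assume it for $L$, and consider $L+1$. If $y<\rho(s)$, replace $v_{y,r}$ by $v_{\rho(s),1}$. By \eqref{split} this does not increase the left side, and it leaves the right side unchanged. So we may assume that $y=\rho(s)$.

In that case $\phi^N(e_y,s)\ge1$. Every successor $s'$ of $s$ has $\rho(s')\ge y$. Hence \eqref{split}, \eqref{three} and the induction hypothesis give
\[
\phi^*(v_{y,r},s)\ge t+\oT F_L(v_{y,r-t},s)\qquad\text{for all dyadic }t\in[0,r].
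\]
The right side is concave in $t$, hence continuous on $(0,r)$, and both endpoints are dyadic. Its supremum over dyadic $t$ is therefore $F_{L+1}(v_{y,r},s)$. This proves \eqref{claim}.

Finally, apply \eqref{three} at $s_0$, and \eqref{claim} at $v_{0,1}=\one$. For every $L$ we obtain
\[
\underline Z(\lambda)\ge\phi^*(\one,s_0)\ge\oT F_L(\one,s_0).\qedhere
\]
\end{proof}

\end{document}
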